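\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\labelenumi}{(\alph{enumi})}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{at}{Theorem}
\renewcommand{\theat}{\Alph{at}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\step}[2]{\par\smallskip\noindent\textsc{#1}\ \textsl{#2}}
\renewcommand{\phi}{\varphi}
\newcommand{\Fhat}{\hat F}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zhat}{\hat{\mathbb{Z}}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bs}{\backslash}
\newcommand{\normal}{\triangleleft}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sym}{Sym}
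\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Diamond Theorem for free products]{A Diamond Theorem for free profinite products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Diamond Theorem of Haran and Bary-Soroker from free profinite groups to all second countable free profinite products. The Kurosh subgroup theorem holds for every closed subgroup of infinite index that lies in a diamond, apart from one explicit dihedral family, for which it fails.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent The Nielsen--Schreier theorem fails for closed subgroups of free profinite groups. The Diamond Theorem restores it for a large class of subgroups, which need be neither open nor normal. It is due to Haran \cite{H2} in infinite rank and to Bary-Soroker \cite{BS} in finite rank:

\begin{at}
Let $F$ be a free profinite group of rank $e$, where $2\le e\le\aleph_0$, and let $M$ be a closed subgroup of infinite index. If $M$ contains the intersection of two closed normal subgroups of $F$, but neither of the two, then $M\cong\Fhat_\omega$.
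\end{at}

Versions of Theorem A have since been found for semi-free groups \cite{BHH} and for profinite surface groups \cite{BSZ}. Shusterman \cite{Sh}, confirming a conjecture from \cite{BFW}, showed that $M$ is also free if it contains a closed normal subgroup $N$ with $F/N$ of finite abelian-simple length.

For abstract groups, Nielsen--Schreier is a special case of the Kurosh subgroup theorem. Our aim is to find the theorem of which Theorem A is a special case in the same way. Let
\begin{equation}\label{eq:G}
G=F\amalg\coprod_{t\in T}G_t
\end{equation}
be the free profinite product of a free profinite group $F$ of rank $e\ge0$ and of profinite groups $G_t$, continuously indexed by a profinite space $T$. The space $T$ may be finite or empty. The group $G$ acts from the right on $X=\bigsqcup_{t\in T}G_t\bs G$, which carries the quotient topology of $T\times G$. If $M$ is a closed subgroup, the stabilizer of $x=G_tu$ in $M$ is $M_x=M\cap G_t^u$. A \textbf{Kurosh decomposition} of $M$ is a free profinite product decomposition
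\[
M=P\amalg\coprod_{x\in S}M_x
\]
in which $S\subseteq X$ is a closed set of representatives for the $M$-orbits and $P$ is projective. We define the \textbf{genus} of an open subgroup $V$ of index $n$ by
\[
g(V)=1+n(e-1)+\sum_{t\in T}\bigl(n-|V\bs G/G_t|\bigr),
\]
all infinite values being written $\infty$. The genus $g(M)$ of a closed subgroup is the supremum of $g(V)$ over the open subgroups $V\ge M$. The theorem of Binz, Neukirch and Wenzel \cite{BNW}, combined with the Nielsen--Schreier formula, reads as follows \cite[Thms.~9.1.9 and 3.6.2]{RZ}:

\begin{at}
If $T$ is finite, then every open subgroup $V$ of $G$ has a Kurosh decomposition in which $P$ is free of rank $g(V)$.
\end{at}

Haran \cite{H1} took up the same question for closed subgroups. In general they have no Kurosh decomposition; they can even be Frobenius groups \cite{GH}. Analogs of the Kurosh theorem were proved by Zalesskii for open subgroups when $T$ is infinite \cite{Z1} and for closed normal subgroups \cite{Z2}. Haran \cite{H1} and Melnikov \cite{Mel} proved one for second countable pro-$p$ groups; see also \cite{BO}.

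We call a closed subgroup $M$ of $G$ a \textbf{diamond subgroup} if $(G:M)=\infty$ and $G$ has closed normal subgroups $M_1,M_2$ with
\[
[M_1,M_2]\le M,\qquad M_1\not\le M,\qquad M_2\not\le M.
\]
This is weaker than the condition of Theorem A, since $[M_1,M_2]\le M_1\cap M_2$.

There is one obstruction to a Kurosh theorem for diamond subgroups. Let $\Delta=\langle\epsilon_1\rangle\amalg\langle\epsilon_2\rangle=\Zhat\rtimes C_2$ be the free product of two groups of order $2$. Its subgroup $\Z_3\rtimes C_2$ is a diamond subgroup (take $M_1=\Z_5$ and $M_2=\Z_7$) and has no Kurosh decomposition. This example can be pulled back. Suppose that an open subgroup $V$ of $G$ has a Kurosh decomposition with $P=1$. We call $\pi\colon V\to\Delta$ a \textbf{dihedral map} if it sends one factor onto $\langle\epsilon_1\rangle$, another onto $\langle\epsilon_2\rangle$, and all other factors to $1$. A subgroup is \textbf{exceptional} if it is the preimage, under a dihedral map, of a closed subgroup of $\Delta$ that is neither abelian nor isomorphic to $\Delta$. Our main result says that nothing else goes wrong.

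\begin{at}
Let $G$ be as in \eqref{eq:G}, with $G$ and $T$ second countable. A diamond subgroup $M$ of $G$ has a Kurosh decomposition if and only if it is not exceptional. More precisely, it has one with
\begin{enumerate}
\item $P\cong\Fhat_\omega$, if $g(M)\ge2$;
\item $P$ isomorphic to a closed subgroup of $\Zhat$, if $g(M)=1$;
\item $P=1$, if $g(M)=0$ and $M$ is not exceptional.
\end{enumerate}
\end{at}

Theorem A follows from (a) with $T=\emptyset$. The condition $g(M)\ge2$ is automatic when $e\ge2$, whatever the groups $G_t$ are. It does not require $G$ to have a free factor $F\ne1$. For $G=G_1\amalg G_2$, for instance, it holds as soon as, for some open $V\ge M$, the orbits of $G_1$ and $G_2$ on $V\bs G$ have at least two and three points, respectively. The countability assumption cannot be dropped, even for two factors (Example~\ref{uncountable}).

The proof of (a) uses Haran's commutator computation in a wreath product \cite{H2}. As in \cite{BS}, we carry it out for open subgroups $M\le W\le V$ such that the free part of $V$ has large rank compared with $(V:W)$. In \cite{BS} such a pair comes from the dichotomy between sparse and abundant subgroups, and the remaining cases rest on earlier theorems about free groups. Here a counting argument (Lemma~\ref{counting}) produces the pair from any embedding problem that has no solution. In Section~2 we pass from embedding problems to a decomposition. In genus zero there is no free part, and we can only conjugate the factors. We show in Section~3, by a Riemann--Hurwitz formula, that this suffices unless all the ramification comes from two involutions.

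The last section contains a pro-$\calC$ version, an extension of Shusterman's theorem to free products, and the following result. Its case $T=\emptyset$, $e<\infty$ is the theorem on PAC fields in \cite{BS}.

\begin{at}
Let $K$ be a field whose absolute Galois group is of the form \eqref{eq:G}. Assume that a smooth geometrically irreducible $K$-variety has a $K$-point whenever it has a point over the fixed field of each $G_t$. Let $L$ be a separable algebraic extension of $K$ such that $\Gal(L)$ is a diamond subgroup of genus at least $2$. Then $L$ is Hilbertian.
\end{at}

\section{The wreath product trick in a free product}

\noindent From now on subgroups are closed, homomorphisms are continuous, and $G$ is as in \eqref{eq:G}. We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$. This section needs no countability assumption.

\begin{remark}[Free products]\label{products}
We recall the basic notions from \cite{Mel} and \cite[Ch.~5]{R}. A family $(E_s)_{s\in S}$ of subgroups of a profinite group $E$, indexed by a profinite space, is \emph{continuous} if its \emph{sheaf} $\calS=\{(s,u)\mid u\in E_s\}$ is closed in $S\times E$. Equivalently, $\{s\mid E_s\le U\}$ is open for every open subgroup $U$. A \emph{morphism} $f\colon\calS\to H$ into a profinite group is a continuous map whose restriction $f_s$ to each $E_s$ is a homomorphism. The equality $E=P\amalg\coprod_{s}E_s$ means that each pair of a homomorphism $P\to H$ and a morphism $\calS\to H$ is induced by a unique homomorphism $E\to H$. For any $P$ and $\calS$ there is a group $P\amalg\coprod\calS$ with this universal property.

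By a \emph{partition} of a profinite space we mean a finite partition into open sets. For a partition $\calP$ of $T$ we have $G=F\amalg\coprod_{Q\in\calP}G_Q$, where $G_Q=\langle G_t\mid t\in Q\rangle$. Let $X_\calP$ and $g_\calP$ be the space and the genus that belong to this coarser decomposition. There is a continuous equivariant surjection $X\to X_\calP$, written $x\mapsto\bar x$. Continuity of the family gives $G_t=\bigcap_{Q\ni t}G_Q$, so these maps together separate the points of $X$. In particular, $X$ is a profinite space.
\end{remark}

\begin{remark}[Genus]
If a group $E$ acts on a finite set $Y$, put $\ind(E,Y)=|Y|-|Y/E|$. This is the codimension of the space of $E$-invariants in $\mathbb{Q}^Y$. Hence it is increasing in $E$, and $\ind(\langle E,E'\rangle,Y)\le\ind(E,Y)+\ind(E',Y)$. The summands in $g(V)$ are the numbers $\ind(G_t,V\bs G)$. It follows that $g_\calP(V)$ does not decrease when $\calP$ is refined, and that
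\begin{equation}\label{eq:sup}
g(V)=\sup\nolimits_\calP g_\calP(V)\ge0 .
\end{equation}
Let $W\le V$ be open subgroups with $(V:W)=n$. Counting the $W$-orbits in each $V$-orbit on $G_t\bs G$, we get
\[
\ind(G_t,W\bs G)=n\ind(G_t,V\bs G)+\sum_{x\in(G_t\bs G)/V}\ind(V_x,W\bs V).
\]
Summation over $t$ gives the Riemann--Hurwitz formula
\begin{equation}\label{eq:RH}
g(W)-1=n\bigl(g(V)-1\bigr)+\sum_{x\in X/V}\ind(V_x,W\bs V).
\end{equation}
Thus $g(W)\ge g(V)$. If $(G:M)=\infty$ and $g(M)\ge2$, then $g(V)$ tends to infinity as $V$ shrinks to $M$, so $g(M)=\infty$.
\end{remark}

\begin{lemma}\label{few}
Let $M$ be a subgroup with $g(M)\le1$, let $V\ge M$ be open, and let $\Psi\colon V\to\Gamma$ be a homomorphism into a finite group. Let $N$ be the largest normal subgroup of $\Psi(V)$ contained in $\Psi(M)$. Then the points $x\in X$ with $\Psi(V_x)\not\le N$ form at most $|\Gamma|$ orbits of $V$.
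\end{lemma}

\begin{proof}
Apply \eqref{eq:RH} to $W=\Psi^{-1}(\Psi(M))$. Each of the orbits in question contributes at least $1$ to the sum. Since $g(W)\le1$ and $g(V)\ge0$, the sum is at most $(V:W)\le|\Gamma|$.
\end{proof}

\begin{definition}
Let $V$ be an open subgroup of $G$, $H$ a finite group, $A\normal H$, and $\psi_0\colon V\to H$ a homomorphism. An \textbf{$A$-modification} of $\psi_0$ is a homomorphism $\psi\colon V\to H$ such that $\psi\equiv\psi_0$ modulo $A$ and, for each $x\in X$, the restrictions of $\psi$ and $\psi_0$ to $V_x$ are conjugate by an element of $A$.
\end{definition}

It suffices to check the last condition at one point of each $V$-orbit: if $\psi=\psi_0^a$ on $V_x$, then $\psi_0(v)^{-1}a\psi(v)\in A$ serves for $x^v$. Suppose that $T$ is finite, and decompose $V$ by Theorem B. We then get an $A$-modification by conjugating $\psi_0$ on each factor $V_x$ by an arbitrary element of $A$, and multiplying its values on finitely many basis elements of $P$ by arbitrary elements of $A$. In particular, for finite $T$,
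\begin{equation}\label{eq:room}
\text{if $g(V)\ge|H|^2$, then some $A$-modification $\psi$ has $A\le\psi(V)$.}
\end{equation}
Indeed, $|A|$ of the basis elements have the same image $h$, and we may map them onto the coset $Ah$.

\begin{remark}[Induction]\label{induction}
Let $V\le V'$ be open subgroups, $\psi_0\colon V\to H$ a homomorphism into a finite group, and $A\normal H$. Put $Y=V\bs V'$, let $y_0\in Y$ be the trivial coset, and let $\sigma_v$ be the permutation of $Y$ induced by $v\in V'$. The wreath product $\Gamma=H^Y\rtimes\Sym(Y)$ has the multiplication
\[
(\xi,\sigma)(\xi',\sigma')=\bigl(y\mapsto\xi(y)\xi'(y^\sigma),\ \sigma\sigma'\bigr).
\]
It acts on $Y$, and $I=A^Y$ is a normal subgroup. Put $\ev_y(\xi,\sigma)=\xi(y)$; this is a homomorphism on the stabilizer of $y$. Choose $l_y\in V'$ with $y_0^{l_y}=y$ and $l_{y_0}=1$. The \emph{induced homomorphism} is
\[
\Psi_0\colon V'\to\Gamma,\qquad \Psi_0(v)=\bigl(y\mapsto\psi_0(l_yvl_{y^v}^{-1}),\ \sigma_v\bigr).
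\]
We have $\ev_{y_0}\circ\Psi_0|_V=\psi_0$ and $\ev_{y_0}(I)=A$. Hence each $I$-modification $\Psi$ of $\Psi_0$ yields an $A$-modification $\psi=\ev_{y_0}\circ\Psi|_V$ of $\psi_0$.

For $\zeta\in I$ and $\gamma\in\Gamma$ we have $\zeta^\gamma(y^\gamma)=\zeta(y)^{\ev_y(\gamma)}$. Therefore
\begin{equation}\label{eq:comm}
\zeta(y^{\gamma^{-1}})=1\quad\text{implies}\quad[\zeta,\gamma](y)=\zeta(y)^{-1}.
\end{equation}
\end{remark}

The point of the next lemma is that its bound does not depend on $(V':V)$.

\begin{lemma}\label{counting}
In the situation of Remark~\ref{induction}, suppose that $T$ is finite, $V\ne V'$, and $g(V')>3|A|$. Let $L\normal V'$ satisfy $VL=V'$ and $\psi_0(L\cap V)=1$. Then $\psi_0$ has an $A$-modification $\psi$ with $\psi(L\cap V)=A$.
\end{lemma}

\begin{proof}
Take the elements $l_y$ in $L$. Then $\Psi_0(l)=(1,\sigma_l)$ for all $l\in L$. Put $n=|Y|\ge2$ and $r=3|A|+1$, and choose basis elements $z_1,\dots,z_r$ of the free part of $V'$. Multiplying the values $\Psi_0(z_j)$ by elements of $I$ gives $|A|^{nr}$ modifications $\Psi$. Write $c(y,v)=\ev_y(\Psi(v))$. Then $\Psi$ is determined by the elements $c(y,z_j)$, each of which ranges over a fixed coset of $A$.

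Let $\psi=\ev_{y_0}\circ\Psi|_V$ and $A_1=\psi(L\cap V)\le A$. Put $b_y=c(y_0,l_y)\in A$. For fixed $z=z_j$, the elements $l_yzl_{y^z}^{-1}$ with $y\in Y$ lie in $V$ and are congruent to each other modulo $L$. Hence their images
\[
\psi(l_yzl_{y^z}^{-1})=b_y\,c(y,z)\,b_{y^z}^{-1}
\]
lie in a single coset of $A_1$. So, once $A_1$, the $b_y$, and $c(y_0,z)$ are known, there are at most $|A_1|$ possibilities for each $c(y,z)$ with $y\ne y_0$. The number of $\Psi$ with $A_1\ne A$ is therefore at most
\[
2^{|A|}\,|A|^n\Bigl(|A|\,(|A|/2)^{n-1}\Bigr)^r\le|A|^{nr}\,2^{(n+1)|A|-(n-1)r}.
\]
Since $n+1\le3(n-1)$, this is less than $|A|^{nr}$.
\end{proof}

\begin{proposition}\label{wreath}
Let $M$ be a diamond subgroup of $G$ with $g(M)\ge2$. Let $V_0\ge M$ be open, $\psi_0\colon V_0\to H$ a homomorphism into a finite group, and $A\normal H$. Then there are an open subgroup $V$ with $M\le V\le V_0$ and an $A$-modification $\psi$ of $\psi_0|_V$ such that $A\le\psi(M)$.
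\end{proposition}

\begin{proof}
By \eqref{eq:sup} there is a partition $\calP$ with $g_\calP(M)\ge2$. As $V_x\le V_{\bar x}$, a modification with respect to $X_\calP$ is also one with respect to $X$. So we may assume that $T$ is finite. Let $M_1,M_2$ be as in the definition of a diamond subgroup. In Parts A and B we assume that $(M_i:M_i\cap M)=\infty$ for $i=1,2$. Part C treats the remaining case.

\step{Part A:}{Steps of bounded index.}
Suppose that the assertion is false. Shrink $V_0$ so that $g(V_0)>3|A|$. Choose an open normal subgroup $D$ of $G$ in $\Ker\psi_0$ and put $L_i=M_i\cap D$. Then $L_i\not\le M$. Put $k=|H|^3$, and choose an open subgroup $V$ with
\[
M\le V\le V_0,\qquad L_1\not\le V,\qquad L_2\not\le V,\qquad g(V)\ge(|H|^k\,k!)^2 .
\]
Let $U$ be open with $M\le U\le V$, and let $i\in\{1,2\}$. Lemma~\ref{counting}, applied to $U<UL_i$, gives an $A$-modification $\psi$ of $\psi_0|_U$ with $\psi(L_i\cap U)=A$. By assumption $A\not\le\psi(M)$. Hence $\psi^{-1}(\psi(M))$ is a subgroup of index at most $|H|$ in $U$ which contains $M$ but not $L_i\cap U$.

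Starting from $V$, we apply this twice with $i=2$ and then once with $i=1$. We obtain an open subgroup $W$ with $M\le W\le V$ and
\[
(V:W)\le k,\qquad(L_1\cap V:L_1\cap W)\ge2,\qquad(L_2\cap V:L_2\cap W)\ge4 .
\]

\step{Part B:}{The commutator.}
Induce $\psi_0|_W$ from $W$ to $V$. By \eqref{eq:room}, the induced homomorphism has an $I$-modification $\Psi$ with $I\le\Psi(V)$. In particular $I$ normalizes $\Psi(L_1\cap V)$. Choose $\gamma_1\in\Psi(L_1\cap V)$ with $y_1=y_0^{\gamma_1}\ne y_0$, and then $\gamma_2\in\Psi(L_2\cap V)$ with $y_0^{\gamma_2^{-1}}\notin\{y_0,y_1\}$.

Given $a\in A$, let $\zeta\in I$ have the value $a$ at $y_0$ and $1$ elsewhere. Then $\zeta_1=[\zeta,\gamma_1]$ lies in $I\cap\Psi(L_1\cap V)$ and is trivial outside $\{y_0,y_1\}$. Two applications of \eqref{eq:comm} give $[\zeta_1,\gamma_2](y_0)=a$. But $[\zeta_1,\gamma_2]\in\Psi(M)$, because $[L_1,L_2]\le M$. Thus $\psi=\ev_{y_0}\circ\Psi|_W$ satisfies $A\le\psi(M)$, a contradiction.

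\step{Part C:}{One of the indices $(M_i:M_i\cap M)$ is finite.}
Say $M'=MM_1$ contains $M$ with finite index $n\ge2$. Then $(G:M')=\infty$. Let $D$ be an open normal subgroup of $G$ with $D\le V_0$ and $D\cap M'\le M$, and put $V=MD$ and $V'=M'D$. Then $V\cap M'=M$ and $(V':V)=n$. Let $\Psi_0\colon V'\to\Gamma$ be induced from $\psi_0|_V$. The order of $\Gamma$ does not depend on $D$. It suffices to find, for some $D$, an $I$-modification $\Psi$ with
\begin{equation}\label{eq:goal}
\ev_{y_0}\bigl(\Psi(M')\cap I\bigr)=A .
\end{equation}
Indeed, an element of $M'$ that is mapped into $I$ fixes $y_0$, and so lies in $M$.

Suppose first that $g(M')\ge2$. For small $D$ we have $g(V')\ge|\Gamma|^2$, and \eqref{eq:room} gives $\Psi$ with $I\le\Psi(V')$. Some $\gamma\in\Psi(M_1)$ moves $y_0$, and $[\zeta,\gamma]\in\Psi(M_1)\cap I$ for all $\zeta\in I$. Now \eqref{eq:goal} follows from \eqref{eq:comm}.

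Suppose next that $g(M')\le1$, so that $g(V')\le1$. As $D$ shrinks, $g(V)$ tends to infinity. By \eqref{eq:RH}, so does the number of factors $V'_x$ in the decomposition of $V'$ that act nontrivially on $Y$. For small $D$, therefore, some subgroup $E\le\Gamma$ that acts nontrivially on $Y$ is the image under $\Psi_0$ of at least $(|\Gamma|+1)|I|$ factors. Conjugating on these factors, we get an $I$-modification $\Psi$ such that each $E^\zeta$, $\zeta\in I$, is the image of more than $|\Gamma|$ factors.

Let $N$ be the largest normal subgroup of $\Psi(V')$ in $\Psi(M')$. By Lemma~\ref{few}, $N$ contains all the groups $E^\zeta$. Hence $[\zeta,\gamma]=(\gamma^{-1})^\zeta\gamma\in N\cap I$ for all $\zeta\in I$ and $\gamma\in E$. If $y$ is a point moved by $E$, then \eqref{eq:comm} gives $\ev_y(N\cap I)=A$. The group $\Psi(V')$ normalizes $N\cap I$ and is transitive on $Y$. So $\ev_{y_0}(N\cap I)=A$ as well, which proves \eqref{eq:goal}.
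\end{proof}

\section{Relative embedding problems}

\noindent In this section $G$ and $T$ are second countable, and rank $\infty$ means rank $\aleph_0$. We recognize Kurosh decompositions by embedding problems, adapting Gasch\"utz's lemma and Iwasawa's back-and-forth argument \cite[\S17.7 and \S24.8]{FJ}. A related criterion, for free products of local Galois groups, is used in \cite{HJP}.

Let $\calS$ be a sheaf over $S$. For a morphism $f\colon\calS\to H$ and a continuous map $c\colon S\to H$, let $f^c$ be the morphism with $(f^c)_s=f_s^{c(s)}$.

\begin{definition}
Let $\iota\colon\calS\to E$ be a morphism. A \textbf{relative embedding problem} for $E$ is a triple
\[
(\phi\colon E\to B,\ \alpha\colon H\to B,\ f\colon\calS\to H)
\]
in which $H$ is finite, $\phi$ and $\alpha$ are epimorphisms, and $f$ is a morphism with $\alpha f=\phi\iota$. Put $A=\Ker\alpha$. A \textbf{weak solution} is a homomorphism $\psi\colon E\to H$ such that $\alpha\psi=\phi$ and $\psi\iota=f^a$ for some continuous $a\colon S\to A$. A \textbf{solution} is a surjective weak solution.

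For $0\le r\le\infty$ we say that $f$ \textbf{$r$-generates} $H$ if there are distinct points $s_1,\dots,s_l\in S$ such that $H$ is generated by one conjugate of the image of each $f_{s_i}$ together with at most $r$ further elements. This always holds when $r\ge|H|$.
\end{definition}

For fixed $a\in A$, the set of $s$ with $\psi\iota_s=f_s^a$ is open, since its complement is the projection of a closed subset of $\calS$. So, to verify that $\psi$ is a weak solution, it suffices to find a conjugating element of $A$ for each $s$ separately.

\begin{lemma}\label{gaschutz}
Let $E=\Fhat_r\amalg\coprod\calS$, where $0\le r\le\infty$, with its canonical morphism $\iota$. Every relative embedding problem for $E$ in which $f$ $r$-generates $H$ has a solution.
\end{lemma}

\begin{proof}
If $r=\infty$, then $\Ker\phi$ contains almost all basis elements. We can therefore lift $\phi$ on $\Fhat_r$ to a homomorphism whose image contains $A$, and use $f$ on $\calS$.

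Let $r$ be finite. Choose a partition $S_1,\dots,S_k$ of $S$ that separates $s_1,\dots,s_l$, and let $H_i$ be generated by the images of the $f_s$ with $s\in S_i$. For $\tau=(c_1,\dots,c_k,h_1,\dots,h_r)\in H^{k+r}$ put
\[
H_\tau=\langle H_1^{c_1},\dots,H_k^{c_k},h_1,\dots,h_r\rangle .
\]
Call $\tau$ admissible if $H_\tau A=H$. For a subgroup $U$ with $UA=H$, let $n_U(\tau)$ be the number of $\tau'\in\tau A^{k+r}$ with $H_{\tau'}=U$.

We claim that $n_U(\tau)$ is the same for all admissible $\tau$. The sets $\{c\mid H_i^c\le U\}$ and $U$ are stable under right multiplication by $U$, so each of them meets all cosets of $A$ in equally many elements. Hence the number of $\tau'\in\tau A^{k+r}$ with $H_{\tau'}\le U$ does not depend on $\tau$. This number is the sum of the $n_{U'}(\tau)$ over the $U'\le U$ with $U'A=H$. The claim follows by induction on $|U|$.

By assumption $n_H(\tau)>0$ for some $\tau$. So the same holds for the admissible tuple $(1,\dots,1,h_1,\dots,h_r)$ in which the $h_j$ lift the images of the basis under $\phi$. We get $\tau'=(a_1,\dots,a_k,h_1',\dots,h_r')$ with $a_i\in A$, $h_j'\in h_jA$, and $H_{\tau'}=H$. Define $\psi$ by $f^{a_i}$ over $S_i$ and by the $h_j'$ on the basis.
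\end{proof}

Now let $M$ be a subgroup of $G$. Since $X$ is second countable, the map $X\to X/M$ has a continuous section \cite[Lemma~5.6.7]{RZ}. We fix one, and denote its image by $S$, the sheaf of $(M_x)_{x\in S}$ by $\calS$, and the inclusion morphism by $\iota\colon\calS\to M$.

\begin{lemma}\label{criterion}
Let $0\le r\le\infty$, and suppose the following.
\begin{enumerate}
\item For every epimorphism $\phi$ of $M$ onto a finite group $B$, the morphism $\phi\iota$ $r$-generates $B$.
\item Every relative embedding problem for $M$ in which $f$ $r$-generates $H$ has a solution.
\end{enumerate}
Then $M$ has a Kurosh decomposition with $P\cong\Fhat_r$.
\end{lemma}

\begin{proof}
Let $M^*=\Fhat_r\amalg\coprod\calS$, with canonical morphism $\iota^*$. This group is second countable. It satisfies (a) by construction and (b) by Lemma~\ref{gaschutz}. A \emph{link} consists of epimorphisms $\phi\colon M\to B$ and $\phi^*\colon M^*\to B$ onto a finite group and a continuous map $c\colon S\to B$ with $\phi^*\iota^*=(\phi\iota)^c$.

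Given a link, let $\psi\colon M\to H$ be an epimorphism onto a finite group such that $\phi=\alpha\psi$ for some $\alpha$. Lift $c$ to a continuous map $\tilde c\colon S\to H$. By (a) for $M$ and (b) for $M^*$, the problem $(\phi^*,\alpha,(\psi\iota)^{\tilde c})$ has a solution $\psi^*$. Thus $\psi^*\iota^*=(\psi\iota)^{\tilde ca}$ with $a\colon S\to\Ker\alpha$ continuous. So $(\psi,\psi^*,\tilde ca)$ is a link, and $\alpha$ maps it to the given one. The roles of $M$ and $M^*$ can be exchanged, with $c^{-1}$ in place of $c$.

Start with $B=1$ and apply the two steps alternately, so that the kernels shrink to $1$ in both groups. In the limit we get an isomorphism $\theta\colon M^*\to M$ and a continuous map $c\colon S\to M$ with $\theta\iota^*=\iota^c$. The set $S'=\{x^{c(x)}\mid x\in S\}$ is a closed set of representatives, and $(x,m)\mapsto(x^{c(x)},m^{c(x)})$ identifies $\calS$ with the sheaf of $(M_x)_{x\in S'}$. Hence $M=\theta(\Fhat_r)\amalg\coprod_{x\in S'}M_x$.
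\end{proof}

\begin{lemma}\label{approximation}
Let $(\phi,\alpha,f)$ be a relative embedding problem for $M$ in which $f$ $g(M)$-generates $H$. Then for every sufficiently small open $V\ge M$ there is an epimorphism $\psi\colon V\to H$ such that $\psi|_M$ is a weak solution.
\end{lemma}

\begin{proof}
\step{Part A:}{Local extension of $f$.}
The map $f$ is locally constant on the compact set $\calS\subseteq S\times G$. So there are a partition of $S$ and an open normal subgroup $D$ of $G$ such that $f(x,m)$ depends only on the part that contains $x$ and on $mD$. We may assume that $M\cap D\le\Ker\phi$, and we extend $\phi$ to $MD$ by $\phi(D)=1$. Each $f_x$ extends to a homomorphism $\eta\colon M_xD\to H$ with $\eta(D)=1$. For $x'\in S$ near $x$ we have $M_{x'}\le M_xD$ and $\eta|_{M_{x'}}=f_{x'}$.

By compactness we get a partition $(S_j)$ of $S$, open subgroups $E_j\le MD$, and homomorphisms $\eta_j\colon E_j\to H$ that lift $\phi$, such that $M_x\le E_j$ and $\eta_j|_{M_x}=f_x$ for $x\in S_j$. We refine the partition so that it separates points $s_1,\dots,s_l$ which show that $f$ $g(M)$-generates $H$.

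\step{Part B:}{Choice of $V$.}
For an open $V$ with $M\le V\le MD$ and a partition $\calP$ of $T$, consider the compact set
\[
\{(x,x',v)\in S\times S\times V\mid\bar x^v=\bar x'\text{ in }X_\calP\}\smallsetminus\bigcup\nolimits_jS_j\times S_j\times E_j .
\]
It decreases as $V$ shrinks and $\calP$ is refined. A triple lying in all these sets would have $v\in M$ and $x^v=x'$, hence $x=x'$ and $v\in M_x$, which is impossible. So we can fix $\calP$ such that the set is empty for all sufficiently small $V$. By \eqref{eq:sup} we can also arrange that $g_\calP(V)\ge\min(g(M),|H|)$ for these $V$.

\step{Part C:}{Construction of $\psi$.}
Theorem B gives $V=P\amalg V_{y_1}\amalg\dots\amalg V_{y_k}$, with $y_i\in X_\calP$ and $P$ free of rank $g_\calP(V)$. Write $y_i=\bar x_i^{v_i}$ with $x_i\in S_{j(i)}$ and $v_i\in V$, and choose $h_i\in H$ above $\phi(v_i)$. By Part B, $V_{\bar x_i}\le E_{j(i)}$. So we may define $f_i\colon V_{y_i}\to H$ by
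\[
f_i(u^{v_i})=\eta_{j(i)}(u)^{h_i},\qquad u\in V_{\bar x_i}.
\]
This homomorphism lifts $\phi$. For $x\in S$, choose $i$ and $v\in V$ with $\bar x^v=\bar x_i$. By Part B, $x\in S_{j(i)}$ and $v\in E_{j(i)}$. Hence
\begin{equation}\label{eq:transport}
f_i(m^{vv_i})=f_x(m)^{\eta_{j(i)}(v)h_i}\qquad\text{for }m\in M_x .
\end{equation}
The points $s_1,\dots,s_l$ lie in distinct sets $S_j$, so they lead to distinct indices $i$. By \eqref{eq:transport} and Part B, the family $(f_i)$ therefore $g_\calP(V)$-generates $H$. Lemma~\ref{gaschutz} gives an epimorphism $\psi\colon V\to H$ that lifts $\phi$ and equals $f_i^{a_i}$ on $V_{y_i}$, with $a_i\in A$. By \eqref{eq:transport}, $\psi|_{M_x}$ is the conjugate of $f_x$ by $\eta_{j(i)}(v)h_ia_i\psi(vv_i)^{-1}$, and this element lies in $A$.
\end{proof}

We need Theorem B for infinite $T$, a case studied in \cite{Z1}. The form that we use follows from the last two lemmas.

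\begin{corollary}\label{open}
Every open subgroup $V$ of $G$ has a Kurosh decomposition in which $P$ is free of rank $g(V)$.
\end{corollary}

\begin{proof}
We apply Lemma~\ref{criterion} with $M=V$ and $r=g(V)$. Condition (b) is Lemma~\ref{approximation}. For (a), choose an open normal subgroup $D$ of $G$ in $\Ker\phi$. Each $t\in T$ has an open and closed neighborhood $Q$ with $G_QD=G_tD$. Take a finite cover by such neighborhoods, with distinct centers, and shrink it to a partition $\calP$ in which each part keeps its center.

By Theorem B, $V$ is generated by $g_\calP(V)\le r$ elements and by groups $V_{y_i}$, where the $y_i\in X_\calP$ lie in distinct $V$-orbits. If $y_i=G_Qu$ and $t$ is the center of $Q$, put $x_i=G_tu$. Then
\[
V_{x_i}D=V\cap G_t^uD=V\cap G_Q^uD=V_{y_i}D,
\]
so $\phi(V_{x_i})=\phi(V_{y_i})$. The $x_i$ lie in distinct $V$-orbits, and (a) follows.
\end{proof}

\section{Subgroups of genus zero and one}

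\noindent We keep $G$ and $T$ second countable, except in Example~\ref{uncountable}. Subgroups of genus at most one can be treated without the diamond condition.

\begin{lemma}\label{genusone}
If $g(M)=1$, then $M$ has a Kurosh decomposition in which $P$ is isomorphic to a subgroup of $\Zhat$.
\end{lemma}

\begin{proof}
Choose an open $V\ge M$ of genus $1$. By Corollary~\ref{open}, $V=Z\amalg\coprod\calS_V$, where $Z\cong\Zhat$ and $\calS_V$ is the sheaf of $(V_x)_{x\in S_V}$ for a closed set of representatives $S_V$. Every open $W$ between $M$ and $V$ has genus $1$, so the sum in \eqref{eq:RH} vanishes. Hence $V_x\le M$ for all $x\in X$.

For any profinite group $C$ and any sheaf $\calS$ we have
\[
C\amalg\coprod\calS=C\ltimes\coprod(\calS\times C),
\]
where the factor indexed by $(s,c)$ is the $c$-conjugate of the factor indexed by $s$. Indeed, both sides have the same universal property. Put $C=M\cap Z$ and choose a closed set $\Sigma$ of representatives for $Z/C$. Multiplication $\Sigma\times C\to Z$ is a homeomorphism. From $V=Z\ltimes\coprod(\calS_V\times Z)$ we get
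\[
M=C\ltimes\coprod(\calS_V\times\Sigma\times C)=C\amalg\coprod(\calS_V\times\Sigma).
\]
The factors on the right are the stabilizers in $M$ of the points $x^\sigma$, with $x\in S_V$ and $\sigma\in\Sigma$. These points form a closed set of representatives for the $M$-orbits.
\end{proof}

\begin{remark}[Dihedral maps]\label{dihedral}
A subgroup of $\Delta$ either lies in $\Zhat$ or has the form $C\rtimes C_2$, where $C=\prod_pp^{n_p}\Z_p$ with $0\le n_p\le\infty$. In the second case it is generated by involutions and has $(C:2C)\le2$ conjugacy classes of them. It is then abelian if and only if $C$ is trivial, and isomorphic to $\Delta$ if and only if all $n_p$ are finite. We use three further facts.

(a) Let $E=\coprod_sE_s$, and let $\theta$ be a homomorphism on $E$ that maps two factors $E_{s_1},E_{s_2}$ onto groups of order $2$ and kills all others. The sets $\{(s_i,u)\mid\theta(u)\ne1\}$, $i=1,2$, are disjoint and closed in the sheaf, and their union is open. So we get a morphism by sending them to $\epsilon_1$ and $\epsilon_2$, and everything else to $1$. It induces an epimorphism $E\to\Delta$ which has the same kernel as $\theta$ on each factor.

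(b) Let $\pi\colon V\to\Delta$ be a dihedral map and $N=\Ker\pi$. A homomorphism on $V$ that kills all $N_x$, $x\in X$, factors through $\pi$, by the universal properties of $\Delta$ and $V$. Hence $N$ is generated by the groups $N_x$.

(c) Each involution of $\Delta$ is conjugate to exactly one $\epsilon_i$ and generates its own centralizer. So $x\mapsto\pi(V_x)$ identifies the $N$-orbits of points with $\pi(V_x)\ne1$ with the subgroups of order $2$ of $\Delta$. If $N\le M\le V$, then $\pi(M_x)=\pi(M)\cap\pi(V_x)$. Hence $x\mapsto\pi(M_x)$ maps the points with $\pi(M_x)\ne1$ onto the subgroups of order $2$ of $\pi(M)$, and it induces a bijection between $M$-orbits and conjugacy classes.
\end{remark}

\begin{lemma}\label{exceptional}
An exceptional subgroup has no Kurosh decomposition.
\end{lemma}

\begin{proof}
Let $M=\pi^{-1}(C\rtimes C_2)$ be exceptional, and suppose that $M=P\amalg\coprod_{x\in S}M_x$. By Remark~\ref{dihedral}(b) and (c), $M$ is generated by the groups $M_x$, $x\in X$. They are all killed by the retraction onto $P$, so $P=1$. By (c), at most two factors have a nontrivial image under $\pi$. Since $\pi(M)$ is not abelian, exactly two do.

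Now (a) gives an epimorphism $M\to\Delta$ that kills $N_x$ for each $x\in S$, hence for each $x\in X$. By (b) it kills $N$. Thus $\Delta$ is a quotient of $C\rtimes C_2$. This forces all $n_p$ to be finite, so $\pi(M)\cong\Delta$, a contradiction.
\end{proof}

The next lemma shows how dihedral maps arise.

\begin{lemma}\label{twopoints}
Let $(G:M)=\infty$ and $g(M)=0$. Let $V\ge M$ be open and $\theta$ a homomorphism from $V$ into a finite group. Suppose that the points with $\theta(M_x)\ne1$ form finitely many $M$-orbits, and that the points with $\theta(V_x)\ne1$ form at least two $V$-orbits. Then there is a dihedral map $\pi\colon V\to\Delta$ with $\Ker\pi\le M\cap\Ker\theta$.
\end{lemma}

\begin{proof}
Let $\mu$ be the invariant probability measure on $\Omega=M\bs V$. Finite sets have measure zero, and nonempty open sets have positive measure. For $x\in X$ put
\[
\delta_x=\int_\Omega\Bigl(1-\frac1{|\omega^{V_x}|}\Bigr)\,d\mu(\omega),
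\]
with $1/\infty=0$. By monotone convergence, $\delta_x$ is the limit of $\ind(V_x,W\bs V)/(V:W)$ along a sequence of open subgroups $W$ that decreases to $M$. As $g(V)=g(W)=0$, formula \eqref{eq:RH} gives
\begin{equation}\label{eq:delta}
\sum_{x\in X/V}\delta_x\le1 .
\end{equation}

The $V_x$-orbits in $\Omega$ correspond to the $M$-orbits in $x^V$: the orbit of $Mv$ corresponds to that of $x'=x^{v^{-1}}$. The stabilizer of $Mv$ in $V_x$ is $(M_{x'})^v$. So, outside finitely many $V_x$-orbits, the stabilizers in $V_x$ lie in $\Ker\theta$. If $\theta(V_x)\ne1$, then $V_x$ has only finitely many fixed points in $\Omega$, and $\delta_x\ge\frac12$.

By \eqref{eq:delta} there are exactly two $V$-orbits of such points, say those of $x_1$ and $x_2$. Moreover $\delta_{x_1}=\delta_{x_2}=\frac12$, and $\delta_x=0$ on all other orbits. For each $k$, the set of $\omega$ with $|\omega^{V_x}|\ge k$ is open. Hence $V_x$ acts trivially on $\Omega$ when $\delta_x=0$, and all orbits of $V_{x_i}$ have at most two points. So, for all but finitely many $\omega$, the stabilizer of $\omega$ in $V_{x_i}$ has index at most $2$ and lies in the proper subgroup $V_{x_i}\cap\Ker\theta$. That subgroup therefore has index $2$ and fixes a dense subset of $\Omega$. Thus it acts trivially.

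By Corollary~\ref{open}, $V$ has a Kurosh decomposition with $P=1$. Remark~\ref{dihedral}(a) gives a dihedral map $\pi$ which has the same kernel as $\theta$ on each $V_x$. We have shown that these kernels act trivially on $\Omega$, so they lie in $M$. By Remark~\ref{dihedral}(b) they generate $\Ker\pi$.
\end{proof}

\begin{proposition}\label{genuszero}
Let $(G:M)=\infty$ and $g(M)=0$. If $M$ is not exceptional, then it has a Kurosh decomposition with $P=1$.
\end{proposition}

\begin{proof}
We verify the two conditions of Lemma~\ref{criterion} with $r=0$.

\step{Part A:}{Generation.}
Let $\phi\colon M\to B$ be an epimorphism onto a finite group. Consider the subgroups of $B$ that are conjugate to $\phi(M_x)$ for infinitely many $x\in S$. They generate a normal subgroup $B_1$. Let $\theta\colon M\to\bar B=B/B_1$ be the induced map. The set $S_0=\{x\in S\mid\theta(M_x)\ne1\}$ is finite. The subgroups that generate $B_1$ can be written as conjugates of groups $\phi(M_x)$ with distinct $x\in S\smallsetminus S_0$. So it suffices to prove that $\theta\iota$ $0$-generates $\bar B$. We may assume that $\bar B\ne1$. Extend $\theta$ to an open subgroup $V_0\ge M$, and let $V$ range over the open subgroups between $M$ and $V_0$.

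Suppose that for some $V$ there are at least two $V$-orbits with $\theta(V_x)\ne1$. Let $\pi$ be given by Lemma~\ref{twopoints}. By \eqref{eq:RH}, the group $\pi^{-1}(\Zhat)$ has genus $1$, so it does not contain $M$. As $M$ is not exceptional, $\pi(M)$ is isomorphic to $C_2$ or to $\Delta$. In both cases it is generated by pairwise nonconjugate involutions. By Remark~\ref{dihedral}(c), it is generated by groups $\pi(M_x)$ with the points $x$ in distinct $M$-orbits. The corresponding groups $\theta(M_x)$ generate $\bar B$, as required.

Otherwise, for each $V$, at most one factor in the decomposition of Corollary~\ref{open} has a nontrivial image. This factor maps onto $\bar B$. So the sets $\{x\in X\mid\theta(V_x)=\bar B\}$ are nonempty. They are closed and decrease with $V$, hence have a common point $x$. By compactness, $\theta(M_x)=\bigcap_V\theta(V_x)=\bar B$.

\step{Part B:}{Embedding problems.}
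Suppose that $f$ $0$-generates $H$ but $(\phi,\alpha,f)$ has no solution. Lemma~\ref{approximation} gives open subgroups $V_1\ge V_2\ge\cdots$ with intersection $M$ and epimorphisms $\psi_j\colon V_j\to H$ whose restrictions to $M$ are weak solutions. Passing to a subsequence, we may assume that $\psi_j(M)=H_0$ is a proper subgroup that does not depend on $j$. Let $H_1$ be the largest normal subgroup of $H$ in $H_0$, and put
\[
S_1=\{x\in S\mid f_x(M_x)\not\le H_1\}.
\]
Since $\psi_j(M_x)$ is conjugate to $f_x(M_x)$, Lemma~\ref{few} shows that $S_1$ meets at most $|H|$ orbits of $V_j$. Any finitely many points of $S$ lie in distinct $V_j$-orbits when $j$ is large. Hence $|S_1|\le|H|$.

If $|S_1|\le1$, then, as $f$ $0$-generates $H$, the group $H/H_1$ is trivial or is the image of a single $f_x(M_x)$. This gives $H=H_1\psi_j(M)=H_0$, which is false. So $|S_1|\ge2$.

For large $j$ we may now apply Lemma~\ref{twopoints} to the map $V_j\to H/H_1$ induced by $\psi_j$. We get a dihedral map $\pi\colon V_j\to\Delta$ with $\Ker\pi\le M$ and $\pi(M_x)\ne1$ for $x\in S_1$. By Remark~\ref{dihedral}(c), $\pi(M)$ has two classes of involutions, so it is not abelian. As $M$ is not exceptional, $\pi(M)\cong\Delta$. Thus $(V_j:M)=\prod_pp^{n_p}$ with all $n_p$ finite. For large $k$, no prime $p\le|H|$ divides $(V_k:M)$. But $\psi_k^{-1}(H_0)$ is a proper subgroup of $V_k$ of index at most $|H|$ which contains $M$. This is a contradiction.
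\end{proof}

\begin{theorem}[Diamond Theorem for free products]\label{main}
Let $G$ be as in \eqref{eq:G}, with $G$ and $T$ second countable, and let $M$ be a diamond subgroup. If $g(M)\ge2$, then $M$ has a Kurosh decomposition with $P\cong\Fhat_\omega$. If $g(M)=1$, it has one with $P$ isomorphic to a subgroup of $\Zhat$. If $g(M)=0$ and $M$ is not exceptional, it has one with $P=1$. If $M$ is exceptional, it has none.
\end{theorem}

\begin{proof}
Suppose that $g(M)\ge2$, so that $g(M)=\infty$. We apply Lemma~\ref{criterion} with $r=\infty$. Condition (a) is empty. Given a relative embedding problem with kernel $A$, Lemma~\ref{approximation} provides a weak solution that extends to an open subgroup of $G$. By Proposition~\ref{wreath}, on a smaller open subgroup containing $M$ this extension has an $A$-modification $\psi$ with $A\le\psi(M)$. Then $\psi|_M$ is again a weak solution, and it is surjective. So (b) holds.

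The other assertions are Lemma~\ref{genusone}, Proposition~\ref{genuszero}, and Lemma~\ref{exceptional}.
\end{proof}

\begin{example}\label{uncountable}
The theorem fails without countability. We build on the standard example of an action without a continuous section \cite[\S5.6]{RZ}. Let $E=\mathbb{F}_3^J$ with $J$ uncountable, and let $G=\Sym(3)\amalg E$. Let $\rho$ map $G$ onto the group $E\rtimes\{\pm1\}$ of affine transformations of $E$, by the sign on $\Sym(3)$ and by the identity on $E$. Put $M=\rho^{-1}(\{\pm1\})$. A nontrivial splitting $E=E_1\times E_2$ gives normal subgroups $M_i=\rho^{-1}(E_i)\not\le M$ with $M_1\cap M_2\le M$. An open subgroup of index $n$ that contains $M$ has genus $(n-1)/2$. So $M$ is a diamond subgroup of infinite genus.

We show that no set $S$ of orbit representatives carries any profinite topology for which $(M_x)_{x\in S}$ is a continuous family. Let $\tau\in\Sym(3)$ have order $3$. Its centralizer in $G$ is $\langle\tau\rangle$, since free factors are malnormal \cite[Thm.~9.1.12]{RZ}. So $\kappa(\tau^u)=\rho(u)(0)$ defines a continuous map $\tau^G\to E$, and $\kappa(z^{-1})=-\kappa(z)$. For $x=\Sym(3)u$ we have $M_x\cap\tau^G=\{\tau^u,(\tau^u)^{-1}\}$. The $M$-orbits of these points correspond bijectively to the sets $\{\pm\kappa(\tau^u)\}$. For all other points $M_x=1$.

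If the family were continuous, $\{(x,z)\mid x\in S,\ z\in M_x\cap\tau^G\}$ would be a profinite space on which inversion acts freely. It would have a closed set of representatives, and $\kappa$ would map this set onto a closed set $Z\subseteq E$ which meets each $\{\pm w\}$ in exactly one point. Then $Z\smallsetminus\{0\}$ is open in $E$ and dense in $Z$. A maximal family of disjoint basic open sets in $Z\smallsetminus\{0\}$ is countable, as each has positive Haar measure, and its union is dense in $Z$. Hence $Z$ depends on countably many coordinates only. Since $0\in Z$, it contains a nontrivial subgroup of $E$, which is absurd.
\end{example}

\section{Applications}

\noindent Let $\calC$ be a class of finite groups closed under subgroups, quotients, and extensions. For a free pro-$\calC$ product we define $X$ and the genus as before. The reduction used in \cite[Thm.~3.1]{BS} carries the main case of our theorem over to this setting.

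\begin{corollary}
Let $G$ be the free pro-$\calC$ product of $\Fhat_e(\calC)$ and of pro-$\calC$ groups $G_t$, $t\in T$, with $G$ and $T$ second countable. Let $M$ be a diamond subgroup with $g(M)\ge2$. Then $M$ is the free pro-$\calC$ product of $\Fhat_\omega(\calC)$ and of the groups $M_x$, where $x$ runs over a closed set of representatives for $X/M$.
\end{corollary}

\begin{proof}
The group $G$ is the maximal pro-$\calC$ quotient $\hat G/N$ of the free profinite product $\hat G=\Fhat_e\amalg\coprod_tG_t$. The preimage $\hat M$ of $M$ is a diamond subgroup of the same genus. Its orbits correspond to those of $M$, and its stabilizers map isomorphically onto those of $M$. As $N$ has no nontrivial pro-$\calC$ quotient, $M$ is the maximal pro-$\calC$ quotient of $\hat M$. Apply Theorem~\ref{main} to $\hat M$ and pass to this quotient.
\end{proof}

Since we only require $[M_1,M_2]\le M$, Theorem~\ref{main} also covers the subgroups considered in \cite{BFW} and \cite{Sh}. A group $G/N$ of finite abelian-simple length has a series as in the next statement. So for $T=\emptyset$ we recover Shusterman's theorem in ranks up to $\aleph_0$.

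\begin{corollary}
Let $G$ be as in Theorem~\ref{main}. Let $G=N_0\ge N_1\ge\dots\ge N_k=N$ be normal subgroups of $G$ such that each $N_i/N_{i+1}$ is abelian or a direct product of nonabelian finite simple groups. Then every subgroup $M\ge N$ of infinite index satisfies the conclusions of Theorem~\ref{main}.
\end{corollary}

\begin{proof}
We show that $M$ is a diamond subgroup. Choose $i$ with $N_i\not\le M$ and $N_{i+1}\le M$. If $N_i/N_{i+1}$ is abelian, take $M_1=M_2=N_i$. Otherwise some simple factor of $N_i/N_{i+1}$ is not contained in $M/N_{i+1}$. As observed in \cite{Sh}, this factor has finitely many conjugates: they all lie outside some open normal subgroup, and that subgroup contains almost all factors. So they generate a finite normal subgroup $M_1/N_{i+1}$ of $G/N_{i+1}$. Let $M_2/N_{i+1}$ be its centralizer. Then $M_2$ is open, and hence not contained in $M$.
\end{proof}

Proposition~\ref{wreath} holds in every rank. It shows in particular that every finite split embedding problem for a diamond subgroup of genus at least $2$ has a surjective solution. Since it also controls the solution on the groups $M_x$, we can combine it with the usual twisting argument and a local-global principle.

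\begin{proof}[Proof of Theorem D]
Put $M=\Gal(L)$. Consider finitely many irreducible separable polynomials over the rational function field in one variable over $L$, and let $H$ be the Galois group of their common splitting field. Over a nonempty open set $U\subseteq\mathbb{A}^1$, which we may take as small as we like, this field defines an \'etale Galois cover. We have to find a point of $U(L)$ whose fiber is connected over $L$.

The cover and the action of $H$ are defined over a finite extension $K_0$ of $K$ in $L$. As $L$ is infinite, we may assume that there is a point $u_0\in U(K_0)$. The cover corresponds to a homomorphism $\rho\colon\pi_1(U_{K_0})\to H$ which is surjective on $\pi_1(U_L)$. Let $A\normal H$ be the image of the geometric fundamental group. The point $u_0$ gives a section $s_0\colon\Gal(K_0)\to\pi_1(U_{K_0})$, and $\psi_0=\rho s_0$ satisfies $\psi_0(M)A=H$. By Proposition~\ref{wreath} there are a finite extension $K'$ of $K_0$ in $L$ and an $A$-modification $\psi$ of $\psi_0$ on $V=\Gal(K')$ with $\psi(M)=H$.

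Write $\bar\gamma$ for the image in $V$ of $\gamma\in\pi_1(U_{K'})$. Since $\rho(\gamma)\equiv\psi(\bar\gamma)$ modulo $A$, the rule
\[
a\cdot\gamma=\psi(\bar\gamma)^{-1}\,a\,\rho(\gamma)
\]
defines an action of $\pi_1(U_{K'})$ on the set $A$. The geometric fundamental group acts transitively. So this action corresponds to a finite \'etale cover $Z\to U_{K'}$, where $Z$ is a smooth geometrically irreducible affine curve.

For each $x\in X$, the maps $\psi$ and $\psi_0$ are conjugate on $V_x$ by an element of $A$. This means that $s_0(V_x)$ has a fixed point in $A$. Hence $Z$ has a point over the fixed field of $V_x$. If $K_t$ is the fixed field of $G_t$, then the $K'$-algebra $K'\otimes_KK_t$ is a product of such fixed fields. So the Weil restriction of $Z$ from $K'$ to $K$ has a $K_t$-point for every $t$. It is smooth and geometrically irreducible, and therefore has a $K$-point.

Thus $Z$ has a $K'$-point. Let $u\in U(K')$ be its image and $s\colon V\to\pi_1(U_{K'})$ the section given by $u$. Then $s(V)$ fixes some $a\in A$, that is, $\rho s=\psi^a$. Consequently $\rho(s(M))=H$, and the fiber over $u$ is connected over $L$.
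\end{proof}

For example, let $K$ be a pseudo real closed field whose absolute Galois group is the free product of $k$ groups of order $2$, where $3\le k<\infty$. This group is finitely generated, so $K$ is not Hilbertian. An extension of degree $n$ that is not formally real corresponds to a subgroup of genus $1-n+kn/2\ge2$. Hence, if an infinite extension of $K$ is not formally real, and lies in the compositum of two Galois extensions of $K$ but in neither of them, then it is Hilbertian.

\end{document}
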